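\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rec}{rec}
\newcommand{\defi}[1]{\textsf{#1}}

\numberwithin{equation}{section}

\title{Products of three norms and non-powers in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, unconditional proof that the non-$p^{th}$ powers of a number field $k$ form a diophantine set. We construct one equation, a product of three norm forms set equal to a constant, that is insoluble over $k$ but soluble over every finite extension of degree divisible by $p$. An element $t$ is then a non-$p^{th}$ power exactly when this equation has a solution in $k[T]/(T^p-t)$. The proof rests on Artin reciprocity and the Hasse norm theorem. It also gives, for number fields, Dittmann's theorem that having no root is a diophantine condition on a polynomial.
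\end{abstract}

\maketitle

\section{Introduction}

This note concerns the affine hypersurfaces
\begin{equation}\label{eq:X}
	\N_{K_1/k}(\vec{z}_1)\,\N_{K_2/k}(\vec{z}_2)\,\N_{K_3/k}(\vec{z}_3) = c,
\end{equation}
where $k$ is a number field, $c \in k^\times$, and the $K_i/k$ are cyclic extensions of prime degree $p$. They are a classical source of counterexamples to the Hasse principle. For $p = 2$ they are treated in an exercise of Serre and Tate~\cite[Exercise~5]{CF} and by Colliot-Th\'el\`ene~\cite[Proposition~5.1]{CT}. Bayer-Fluckiger, Lee and Parimala~\cite{BLP} describe the obstruction for any product of norm forms with a cyclic factor.

We are interested in how easily such a counterexample is destroyed by extending the ground field. In \S\ref{sec:HP} we construct an equation~\eqref{eq:X} with no solution over $k$. In \S\ref{sec:Ext} we show that \emph{every} extension of degree divisible by $p$ contains a solution. In \S\ref{sec:Proofs} we deduce the diophantine definitions stated below, and \S\ref{sec:Questions} raises a question about composite degrees.

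\subsection{Applications to diophantine sets}

A subset of $k^n$ is \defi{diophantine} over $k$ if it is the projection of the set of solutions in $k^{n+r}$ of a finite system of polynomial equations over $k$. Such sets are stable under finite unions and products, and under images and preimages by polynomial maps. Our purpose is to give a simple proof of the following result, which V\'arilly-Alvarado and Viray obtained under Schinzel's hypothesis~\cite[Theorem~1.1]{VAV}.

\begin{thm}\label{thm:main}
	If $k$ is a number field and $p$ is a prime, then $k^\times \setminus k^{\times p}$ is diophantine over~$k$.
\end{thm}

A few more lines give a stronger statement. We identify a monic polynomial of degree $m$ with its vector of coefficients in $k^m$.

\begin{cor}\label{cor:roots}
	Let $k$ be a number field and let $m \geq 1$. The monic polynomials of degree $m$ with no root in $k$ form a diophantine subset of $k^m$. In particular, $k^\times \setminus k^{\times m}$ is diophantine over $k$.
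\end{cor}

Both statements are known. Poonen~\cite{Poonen} proved Theorem~\ref{thm:main} for $p=2$ by twisting a Ch\^atelet surface that violates the Hasse principle, and~\cite{VAV} extends his method. Colliot-Th\'el\`ene and Van Geel~\cite{CTVG} removed Schinzel's hypothesis by using zero-cycles and symmetric powers. These proofs need deep results on the sufficiency of the Brauer-Manin obstruction.

A second approach defines semilocal rings by means of central simple algebras. Koenigsmann~\cite{Koenigsmann} used it for the non-squares of $\Q$, and Dittmann~\cite{Dittmann} used it to prove Corollary~\ref{cor:roots} for all global fields. It also underlies the theorems of Morrison~\cite{Morrison} on non-norms and of Hu~\cite{Hu} on nonsplit algebras, each of which implies Theorem~\ref{thm:main}. To handle arbitrary polynomials, Dittmann and Hu invoke a theorem of Fein, Kantor and Schacher that depends on the classification of finite simple groups. Finally, a recent preprint of Bhargava and Burungale~\cite{BB} shows, by much heavier methods, that all recursively enumerable subsets of $k^n$ are diophantine.

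Our proof uses none of these results. It needs no Brauer groups and no definitions of valuation rings, and it does not adjoin roots of unity to $k$ or set aside exceptional values of the parameter. All of the arithmetic goes into the following statement.

\begin{thm}\label{thm:X}
	For every number field $k$ and prime $p$, there is a hypersurface $X \subset \Aff^{3p}_k$ of the form~\eqref{eq:X} such that $X(k) = \emptyset$, while $X(L) \neq \emptyset$ for every finite extension $L/k$ of degree divisible by $p$.
\end{thm}

The ingredients have clear precedents. Starting from a failure of the Hasse principle is Poonen's idea. Looking for a condition that separates $k$ from its extensions of a given degree is Dittmann's~\cite[\S4]{Dittmann}. The counterexample in \S\ref{sec:HP} is the one of Serre and Tate, written for arbitrary $p$. The mechanism of \S\ref{sec:Ext} is an id\`elic form of the familiar fact that the Brauer-Manin pairing is multiplied by the degree under base extension; compare~\cite{RW} for conic bundles. What we believe to be new is the observation that together they prove Theorem~\ref{thm:main}. We do not treat function fields, nor the results of~\cite{VAV} on Ch\^atelet $p$-folds and the \'etale-Brauer obstruction.

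\subsection{Notation and class field theory}

From now on $k$ is a number field and $p$ is a prime. The norm forms in~\eqref{eq:X} are taken with respect to fixed $k$-bases of the $K_i$. For a commutative $k$-algebra $R$, we write $X(R)$ for the set of solutions of~\eqref{eq:X} in $R^{3p}$.

Let $\II_F$ denote the id\`ele group of a number field $F$. For a finite abelian extension $E/F$, let $\rec_{E/F}\colon \II_F \to \Gal(E/F)$ be the Artin map. An id\`ele $\alpha$ lies in $\N_{E/F}(\II_E)$ if and only if, at each place $v$, the component $\alpha_v$ is a norm from the completion of $E$ at a place above $v$. We use three standard theorems~\cite[Chapter~VII]{CF}.
\begin{enumerate}
	\item[(A)] \emph{Artin reciprocity.} The map $\rec_{E/F}$ is surjective, with kernel $F^\times \N_{E/F}(\II_E)$.
	\item[(B)] \emph{Compatibility with norms.} If $F'/F$ is finite and $\alpha \in \II_{F'}$, then the restriction of $\rec_{EF'/F'}(\alpha)$ to $E$ is $\rec_{E/F}(\N_{F'/F}\alpha)$.
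	\item[(C)] \emph{The Hasse norm theorem.} If $E/F$ is cyclic, then $F^\times \cap \N_{E/F}(\II_E) = \N_{E/F}(E^\times)$.
\end{enumerate}

\section{A product of three norms that violates the Hasse principle}\label{sec:HP}

\begin{lemma}\label{lem:M}
	There is a Galois extension $M/k$ with group $(\Z/p\Z)^2$ all of whose local degrees are $1$ or $p$.
\end{lemma}

\begin{proof}
	For a prime $r \equiv 1 \pmod p$, let $F_r$ be the subfield of $\Q(\mu_r)$ of degree $p$. The only prime that ramifies in $F_r$ is $r$, and another prime splits in $F_r$ if and only if it is a $p^{th}$ power modulo $r$.

	Recall that infinitely many primes split completely in any given number field. Choose a prime $\ell \neq p$ that splits completely in $k(\mu_p)$, and then a prime $q \nmid p\ell$ that splits completely in $k(\mu_{p\ell}, \sqrt[p]{\ell})$. Then $\ell \equiv 1 \pmod p$, $q \equiv 1 \pmod{p\ell}$, and $\ell$ is a $p^{th}$ power modulo $q$. So $q$ splits in $F_\ell$ and $\ell$ splits in $F_q$.

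	The field $F = F_\ell F_q$ has group $(\Z/p\Z)^2$ over $\Q$, and by the above its local degrees at $\ell$ and $q$ divide $p$. Every other place is unramified or archimedean, so its decomposition group is cyclic, hence of order dividing $p$. Since $\ell$ and $q$ are unramified in $k$, no prime ramifies in $k \cap F$, and thus $k \cap F = \Q$. Take $M = kF$.
\end{proof}

Fix such an $M$. It has $p + 1 \geq 3$ subfields of degree $p$ over $k$. Let $K_1, K_2, K_3$ be three of them, so that any two generate $M$, and put
\[
	I_i = \N_{K_i/k}(\II_{K_i}) \subseteq \II_k.
\]

\begin{lemma}\label{lem:local}
	We have $I_1 \cap I_2I_3 \subseteq I_3$.
\end{lemma}

\begin{proof}
	We check this one place at a time. Let $w$ be a place of $M$ above a place $v$ of $k$. Since $[M_w : k_v]$ is $1$ or $p$, each completion $K_{i,w}$ equals $k_v$ or $M_w$. If $K_{1,w} = M_w$, then a norm from $K_{1,w}$ is also a norm from its subfield $K_{3,w}$. If $K_{1,w} = k_v$, then $K_{2,w} = M_w = K_{3,w}$, because $K_1K_2 = M = K_1K_3$. In that case a product of norms from $K_{2,w}$ and $K_{3,w}$ is a norm from $K_{3,w}$.
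\end{proof}

\begin{prop}\label{prop:counterexample}
	There is a $c \in k^\times \cap I_1I_2I_3$ for which~\eqref{eq:X} has no solution over $k$.
\end{prop}

\begin{proof}
	Let $\rho = \rec_{K_3/k}$, so that $\ker \rho = k^\times I_3$ by (A). For $i = 1, 2$, the group $\Gal(M/K_i)$ restricts onto $\Gal(K_3/k)$, so (A) and (B) give $\rho(I_i) = \Gal(K_3/k)$. We may therefore choose $\alpha_1 \in I_1$ and $\alpha_2 \in I_2$ with
	\[
		\rho(\alpha_1) \neq 1 \quad\text{and}\quad \rho(\alpha_1\alpha_2) = 1.
	\]
	The second condition provides $\alpha_3 \in I_3$ such that $c := \alpha_1\alpha_2\alpha_3$ lies in $k^\times$.

	Suppose that $c = u_1u_2u_3$ with $u_i \in \N_{K_i/k}(K_i^\times)$. Then, by Lemma~\ref{lem:local},
	\[
		\frac{\alpha_1}{u_1} = \frac{u_2}{\alpha_2}\cdot\frac{u_3}{\alpha_3} \in I_1 \cap I_2I_3 \subseteq I_3.
	\]
	Hence $\alpha_1 \in k^\times I_3$, which contradicts $\rho(\alpha_1) \neq 1$.
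\end{proof}

\section{Solutions over extensions of degree divisible by $p$}\label{sec:Ext}

We keep the notation of \S\ref{sec:HP}.

\begin{prop}\label{prop:extension}
	If $c \in k^\times \cap I_1I_2I_3$, then~\eqref{eq:X} has a solution over every finite extension $L/k$ of degree divisible by $p$.
\end{prop}

\begin{proof}
	Write $c = \alpha_1\alpha_2\alpha_3$ with $\alpha_i \in I_i$, and view the $\alpha_i$ as id\`eles of $L$. By (B), the restriction of $\rec_{ML/L}(\alpha_i)$ to $M$ is
	\[
		\rec_{M/k}(\N_{L/k}\alpha_i) = \rec_{M/k}(\alpha_i)^{[L:k]} = 1,
	\]
	because $\Gal(M/k)$ has exponent $p$. Thus $\rec_{ML/L}(\alpha_i) = 1$. By (A), for $i = 1, 2$ we can write $\alpha_i = u_i\nu_i$ with $u_i \in L^\times$ and $\nu_i \in \N_{ML/L}(\II_{ML})$. Set $u_3 = c/(u_1u_2) \in L^\times$, so that
	\[
		u_1 = \alpha_1\nu_1^{-1}, \qquad u_2 = \alpha_2\nu_2^{-1}, \qquad u_3 = \alpha_3\nu_1\nu_2.
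	\]

	It suffices to show that the form $\N_{K_i/k}$ represents $u_i$ over $L$ for each $i$. If $K_i \subseteq L$, then over $L$ this form is a product of $p$ independent linear forms, so it represents everything. Otherwise $K_i \otimes_k L = K_iL$ is a cyclic extension of $L$, with the same norm form. In this case $\alpha_i$, $\nu_1$ and $\nu_2$ are all norms of id\`eles of $K_iL$. Hence so is $u_i$, and (C) shows that $u_i$ is the norm of an element of $K_iL$.
\end{proof}

Propositions~\ref{prop:counterexample} and~\ref{prop:extension} together prove Theorem~\ref{thm:X}.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:roots}}\label{sec:Proofs}

\begin{lemma}\label{lem:D}
	For each $d \geq 2$, there is a diophantine set $D_d$ of monic polynomials of degree $d$ that contains every irreducible one and contains none with a root in $k$.
\end{lemma}

\begin{proof}
	Let $X$ be given by Theorem~\ref{thm:X} for a prime $p$ dividing $d$. Define
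	\[
		D_d = \{\, g \in k[T] \text{ monic of degree } d \;:\; X\big(k[T]/(g)\big) \neq \emptyset \,\}.
	\]
	If $g$ is irreducible, then $k[T]/(g)$ is a field of degree $d$ over $k$, so $g \in D_d$. If $g$ has a root $s \in k$, then $T \mapsto s$ maps $X(k[T]/(g))$ to $X(k) = \emptyset$, so $g \notin D_d$.

	To see that $D_d$ is diophantine, replace each variable in~\eqref{eq:X} by a polynomial in $T$ of degree less than $d$ with unknown coefficients, and reduce modulo $g$. As $g$ is monic, the result is a system of $d$ polynomial equations in these unknowns and the coefficients of $g$. It is soluble over $k$ exactly when $g \in D_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	For $t \in k$, the polynomial $T^p - t$ is irreducible or has a root in $k$. Indeed, if it has a root $\theta$ of degree $e < p$ over $k$, then $t^e = \N_{k(\theta)/k}(\theta)^p$, and since $e$ is prime to $p$, the element $t$ is a $p^{th}$ power in $k$. Therefore
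	\[
		k^\times \setminus k^{\times p} = \{\, t \in k : T^p - t \in D_p \,\},
	\]
	and this set is diophantine by Lemma~\ref{lem:D}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
	Let $f$ be monic of degree $m$. If $f$ has no root in $k$, then its monic irreducible factors have degree at least $2$, so $f = g_1 \cdots g_r$ with $g_j \in D_{d_j}$ for some partition $m = d_1 + \dots + d_r$ into parts $d_j \geq 2$. Conversely, no such product has a root in $k$. The set in question is thus a finite union of images of sets $D_{d_1} \times \dots \times D_{d_r}$ under multiplication of polynomials, so it is diophantine. For the last assertion, take $f = T^m - t$.
\end{proof}

\begin{remark}
	For $k = \Q$ and $p = 2$ we can use the example of~\cite[Exercise~5]{CF}. Since $13$ and $17$ are squares modulo each other, $M = \Q(\sqrt{13}, \sqrt{17})$ is as in Lemma~\ref{lem:M}. Take $K_1 = \Q(\sqrt{13})$, $K_2 = \Q(\sqrt{221})$ and $K_3 = \Q(\sqrt{17})$. Let $\alpha_1$ and $\alpha_2$ have component $5$ at the places $17$ and $5$, respectively, and component $1$ elsewhere. Let $\alpha_3 = 5/(\alpha_1\alpha_2)$. Then $\alpha_i \in I_i$, because $17$ splits in $K_1$, $5$ splits in $K_2$, and $K_3$ is real and unramified outside $17$. Also $\rho(\alpha_1) \neq 1$, because $5$ is not a square modulo $17$. Hence $t \in \Q$ is a non-square if and only if
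	\[
		(x_1^2 - 13y_1^2)(x_2^2 - 221y_2^2)(x_3^2 - 17y_3^2) = 5
	\]
	has a solution in $\Q[T]/(T^2 - t)$.
\end{remark}

\section{An open problem}\label{sec:Questions}

The divisibility condition in Theorem~\ref{thm:X} is also necessary. If $X(L) \neq \emptyset$, then taking norms from $L$ to $k$ shows that $c^{[L:k]}$ lies in the group $\prod_i \N_{K_i/k}(K_i^\times)$, which contains $c^p$ but not $c$. So $X(L) \neq \emptyset$ if and only if $p$ divides $[L:k]$. Products of these varieties detect divisibility by any squarefree integer. The proof of Lemma~\ref{lem:local} uses that $p$ is prime, and we do not know the answer in general.

\begin{problem}
	Given a number field $k$ and an integer $n \geq 2$, is there a torsor $X$ under a $k$-torus that has a point over a finite extension $L/k$ exactly when $n$ divides $[L:k]$?
\end{problem}

For such an $X$, the single condition $X(k[T]/(f)) \neq \emptyset$ would characterize the irreducible polynomials $f$ of degree $n$.

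\begin{thebibliography}{CTVG15}

\bibitem[BLP19]{BLP}
E.~Bayer-Fluckiger, T.-Y.~Lee and R.~Parimala, \emph{Hasse principles for multinorm equations}, Adv. Math. \textbf{356} (2019), 106818.

\bibitem[BB26]{BB}
M.~Bhargava and A.~Burungale, \emph{Hilbert's tenth problem over number fields}, preprint (2026), arXiv:2612.08971.

\bibitem[CF67]{CF}
J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.), \emph{Algebraic number theory}, Academic Press, London, 1967.

\bibitem[CT14]{CT}
J.-L.~Colliot-Th\'el\`ene, \emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes de tores}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 69--83.

\bibitem[CTVG15]{CTVG}
J.-L.~Colliot-Th\'el\`ene and J.~Van Geel, \emph{Le compl\'ementaire des puissances $n$-i\`emes dans un corps de nombres est un ensemble diophantien}, Compos. Math. \textbf{151} (2015), 1965--1980.

\bibitem[Dit18]{Dittmann}
P.~Dittmann, \emph{Irreducibility of polynomials over global fields is diophantine}, Compos. Math. \textbf{154} (2018), 761--772.

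\bibitem[Hu26]{Hu}
G.~Hu, \emph{Diophantine definitions of nonsplitting for central simple algebras over global fields}, preprint (2026), arXiv:2611.10924.

\bibitem[Koe16]{Koenigsmann}
J.~Koenigsmann, \emph{Defining $\Z$ in $\Q$}, Ann. of Math. (2) \textbf{183} (2016), 73--93.

\bibitem[Mor19]{Morrison}
T.~Morrison, \emph{Diophantine definability of nonnorms of cyclic extensions of global fields}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5825--5850.

\bibitem[Poo09]{Poonen}
B.~Poonen, \emph{The set of nonsquares in a number field is diophantine}, Math. Res. Lett. \textbf{16} (2009), 165--170.

\bibitem[RW]{RW}
S.~Roven and A.~Wang, \emph{On the Hasse principle for conic bundles over even degree extensions}, preprint.

\bibitem[VAV12]{VAV}
A.~V\'arilly-Alvarado and B.~Viray, \emph{Higher-dimensional analogs of Ch\^atelet surfaces}, Bull. Lond. Math. Soc. \textbf{44} (2012), 125--135.

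\end{thebibliography}

\end{document}
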